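\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\tchi}{\tilde\chi}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\quad}
\newcommand\QED{\hfill $\square$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Well-posedness of a hydrogen storage model]{Uniqueness and regularity for a hydrogen storage model with full energy balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hydrogen storage in metal hydrides can be described by a parabolic system for the temperature, a phase fraction and the pressure. The phase fraction solves a double obstacle problem driven by the logarithm of the pressure, and the square of its time derivative is a heat source. Bonetti, Colli and Lauren\c cot proved that this system has a global weak solution in up to three space dimensions, for an initial energy which is merely integrable. Under the same hypotheses we prove that the weak solution is unique, depends continuously on the data, and is a strong solution with strictly positive pressure at all positive times. We also show that one phase disappears in finite time if hydrogen can leave the container, and that solutions with positive temperature converge to a single equilibrium if it cannot.
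\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the system
\begin{gather}
\partial_t e-\Delta\theta=-h(\theta)\partial_t\chi+\mu(\partial_t\chi)^2,\label{1}\\
e=\psi(\theta,\chi):=\theta-\chi\,(h(\theta)-\theta h'(\theta)),\label{2}\\
\mu\,\partial_t\chi-\Delta\chi+\omega=h(\theta)-\log p,\qquad \omega\in\partial I_{[0,1]}(\chi),\label{3}\\
\partial_t u-\Delta p=0,\qquad p=(1+\chi)u,\label{4}
\end{gather}
posed in $Q:=\Omega\times(0,T)$, where $\Omega\subset\RR^N$, $1\le N\le3$, is a smooth bounded connected open set with boundary $\Gamma$. The boundary and initial conditions are
\begin{gather}
\partial_n\theta=\partial_n\chi=\partial_np+\gamma p=0\quad\hbox{on }\Gamma\times(0,T),\label{5}\\
e(0)=e_0,\qquad\chi(0)=\chi_0,\qquad u(0)=u_0 .\label{6}
\end{gather}
The model is due to Bonetti, Fr\'emond and Lexcellent \cite{bfl} and rests on Fr\'emond's theory of phase changes with microscopic motions \cite{Fremond}. It describes a metal which absorbs hydrogen and forms two solid phases. The unknowns are the temperature $\theta$, the fraction $\chi$ of one phase and the pressure $p$, while $u$ is the hydrogen density. The subdifferential of the indicator function $I_{[0,1]}$ keeps $\chi$ in $[0,1]$. The function $h$ is the logarithm of the equilibrium pressure. As in \cite{bcl}, we suppose that for some $c_h>1$
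\begin{gather}
h\in C^2(\RR),\qquad \|h\|_{W^{2,\infty}(\RR)}+\sup_{r\in\RR}|rh'(r)|\le c_h,\label{h1}\\
c_h^{-1}\le 1+srh''(r)\le c_h\qquad\hbox{for }r\in\RR,\ s\in[0,1].\label{h2}
\end{gather}

Let us review what is known. Existence, uniqueness and regularity were studied in \cite{bfl} for a simplified system without the term $\mu(\partial_t\chi)^2$. Chiodaroli \cite{chio} kept this term and obtained existence after adding a viscosity $-\nu\Delta\partial_t\chi$ to \eqref{3}. For the full problem \eqref{1}--\eqref{6}, Bonetti, Colli and Lauren\c cot \cite{bcl} constructed a global weak solution. They later showed that it is strong if $N=1$ and the data are suitably regular \cite{bcl2}. We know of no uniqueness result for the full problem, and of no result on strong solutions for $N\ge2$. A different hydride model, with mechanical effects, is treated in \cite{RT}. For related non-isothermal phase field systems we mention the weak solutions of \cite{FPR} and the weak-strong uniqueness theorems of \cite{LRS,BF}.

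We prove that problem \eqref{1}--\eqref{6} is well posed under exactly the assumptions of \cite{bcl}. Regularity at positive times follows from a bootstrap argument. Uniqueness is the main point, and it meets three difficulties.

First, because of the obstacle, the usual estimates do not bound the difference of two time derivatives $\partial_t\chi$ in $L^2$ linearly in terms of the right hand sides of \eqref{3}. We avoid this difference by means of the identity
\begin{equation}\label{stress}
\mu\,\partial_t\chi\,\nabla\chi=\dive\big(\nabla\chi\otimes\nabla\chi-\tfrac12|\nabla\chi|^2I\big)+(h(\theta)-\log p)\nabla\chi ,
\end{equation}
in which $\omega$ does not appear. This use of the stress tensor is familiar for the Allen--Cahn equation \cite{Ilm}. We combine it with the $L^2$ duality method of Pierre and Schmitt \cite{PS} (see also \cite{Moussa}).

Second, $u_0$ need not be bounded away from zero. We therefore have to control the \emph{relative} variation of $p$ with respect to $\chi$, in regions where $p$ is exponentially small. For this we adapt Hamilton's gradient estimate \cite{Ham} and apply the maximum principle to the time integral of $p$.

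Third, for $N=3$ the function $|\nabla\chi|$ may be of order $t^{-1/2}$, and the coupling between $\theta$ and $\chi$ is then critical for the parabolic scaling. We show by a blow-up argument that, at small scales, either $\chi$ is almost constant or the dissipated heat makes $|\theta|$ large on most of the space. In the second case $h'(\theta)$ is small, by \eqref{h1}.

The results are stated in Section~\ref{mainres}. Section~\ref{apriori} contains the a priori estimates and the proof of regularity, and Section~\ref{small} the finer analysis near $t=0$. Uniqueness and continuous dependence are proved in Section~\ref{unique}. Section~\ref{complement} deals with large times.

\section{Main result}\label{mainres}

We put $H:=L^2(\Omega)$ and $V:=H^1(\Omega)$, and define $A_\gamma:V\to V'$ by
$$\langle A_\gamma v,z\rangle:=\int_\Omega\nabla v\cdot\nabla z+\gamma\int_\Gamma vz .$$
The space $W^{2,1}_q$ consists of the functions which lie in $L^q$ together with one time derivative and two space derivatives. We write $Q_\varepsilon:=\Omega\times(\varepsilon,T)$ and $(1*p)(t):=\int_0^tp(s)\,ds$. The assumptions are those of \cite{bcl}:
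\begin{gather}
\mu>0,\qquad\gamma\ge0,\qquad h\hbox{ satisfies \eqref{h1}--\eqref{h2}},\label{hyp1}\\
\begin{gathered}
e_0\in L^1(\Omega),\qquad \chi_0\in V,\quad 0\le\chi_0\le1,\\
u_0\in L^1(\Omega)\cap V',\quad u_0>0,\quad\log u_0\in L^1(\Omega).
\end{gathered}\label{hyp2}
\end{gather}
Note that $c_h^{-1}\le\partial_1\psi\le c_h$ and $|\partial_2\psi|\le c_h$. We set $\theta_0:=\psi(\cdot,\chi_0)^{-1}(e_0)$, $p_0:=(1+\chi_0)u_0$ and
$$M_0:=\|e_0\|_{L^1(\Omega)}+\|\chi_0\|_V+\|u_0\|_{L^1(\Omega)}+\|\log u_0\|_{L^1(\Omega)} .$$
Throughout the paper, $e:=\psi(\theta,\chi)$, $u:=p/(1+\chi)$ and
$$w:=\log p,\qquad f:=h(\theta)-w,\qquad R:=\mu(\partial_t\chi)^2-h(\theta)\partial_t\chi .$$

\begin{definition}\label{solution}
A weak solution to \eqref{1}--\eqref{6} is a triple $(\theta,\chi,p)$ with
\begin{gather*}
\theta\in L^1(Q),\qquad\chi\in H^1(0,T;H)\cap L^2(0,T;V),\quad0\le\chi\le1,\quad\chi(0)=\chi_0,\\
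p\in L^2(Q),\quad p>0\hbox{ a.e.},\quad1*p\in L^\infty(0,T;V),
\end{gather*}
such that
\begin{gather}
-\iint_Q(e\,\partial_t\phi+\theta\Delta\phi)=\int_\Omega e_0\,\phi(0)+\iint_QR\,\phi,\label{w1}\\
\int_\Omega(\mu\,\partial_t\chi-f)(\chi-v)+\int_\Omega\nabla\chi\cdot\nabla(\chi-v)\le0\quad\hbox{a.e. in }(0,T),\label{w2}\\
u+A_\gamma(1*p)=u_0\quad\hbox{in }V',\hbox{ a.e. in }(0,T),\label{w3}
\end{gather}
for all $\phi\in C^\infty(\overline Q)$ with $\partial_n\phi=0$ and $\phi(T)=0$, and all $v\in V$ with $0\le v\le1$.
\end{definition}

We shall see that \eqref{w3} alone implies $w\in L^2(Q)$, so that \eqref{w2} is meaningful. Definition~2.1 of \cite{bcl} is more restrictive than ours, since it requires Sobolev regularity of $e$ and $\theta$; its multiplier is $\xi=\omega+\log(1+\chi)$. Hence \cite[Theorem~2.2]{bcl} shows that \emph{a weak solution exists under \eqref{hyp1}--\eqref{hyp2}}. Our main result is the following.

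\begin{theorem}\label{main}
Assume \eqref{hyp1}--\eqref{hyp2} and let $T>0$.

{\rm(i)} Problem \eqref{1}--\eqref{6} has exactly one weak solution.

{\rm(ii)} For all $\varepsilon\in(0,T)$ and $q<\infty$, the functions $\theta,\chi,p$ belong to $W^{2,1}_q(Q_\varepsilon)$, and \eqref{1}--\eqref{5} hold almost everywhere. Moreover,
$$\|\log p(t)\|_{L^\infty(\Omega)}\le Ct^{-3/5}\qquad\hbox{for }0<t\le T.$$
The constant $C$ and the bounds for these norms depend on the initial data only through an upper bound for $M_0$.

{\rm(iii)} If $\theta_0,\chi_0,p_0\in W^{2,\infty}(\Omega)$ satisfy \eqref{5} and $\inf p_0>0$, then $\theta,\chi,p\in W^{2,1}_q(Q)$ for all $q<\infty$, and $\inf_Qp>0$.

{\rm(iv)} Let $(e_{0n},\chi_{0n},u_{0n})$ satisfy \eqref{hyp2}, with $M_0$ bounded, and converge to $(e_0,\chi_0,u_0)$ in $L^1(\Omega)\times V\times V'$. Then the corresponding solutions converge to $(\theta,\chi,p)$ in $L^1(Q)\times H^1(0,T;H)\times L^2(Q)$, and in $C([\varepsilon,T];C^1(\overline\Omega))^3$ for every $\varepsilon>0$.
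\end{theorem}

\begin{remark}\rm
Existence in (i) is the theorem of \cite{bcl}. Uniqueness holds among all weak solutions, with no energy or entropy inequality and no sign condition on $\theta_0$. The continuity in (iv) is qualitative. The proof uses \eqref{h1} in an essential way, so it does not apply to Fr\'emond's system with linear $h$ considered in \cite{FPR,LRS}.
\end{remark}

The solution is thus defined for all $t\ge0$. For $\gamma>0$, the authors of \cite{bcl} expected $\chi$ to tend to $1$, or to reach this value. The stronger alternative is true.

\begin{theorem}\label{decay}
Assume \eqref{hyp1}--\eqref{hyp2} and $\gamma>0$. Then $\chi(t)\equiv1$ for all sufficiently large $t$. As $t\to\infty$, $p(t)$ tends to $0$ and $\theta(t)$ tends to a constant, uniformly in $\Omega$ and at an exponential rate.
\end{theorem}

\begin{theorem}\label{equil}
Assume \eqref{hyp1}--\eqref{hyp2}, $\gamma=0$, $\theta_0>0$ and $\log\theta_0\in L^1(\Omega)$. Then, as $t\to\infty$, $(\theta,\chi,p)(t)$ converges in $C^1(\overline\Omega)^3$ to a constant stationary solution with positive temperature and pressure.
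\end{theorem}

\section{A priori estimates}\label{apriori}

The estimates of this section hold for every weak solution. The letter $C$ denotes constants which may depend on $\Omega,T,\mu,\gamma,h$ and on a bound for $M_0$. We use the following linear facts.

\smallskip
(L1) The kernel of the Neumann heat semigroup $S(t)$ is nonnegative and bounded by $Ct^{-N/2}e^{-|x-x'|^2/(Ct)}$ for bounded $t$. Also $\|\partial_t^j\nabla^kS(t)v\|_\infty\le C_{j,k}t^{-j-k/2}\|v\|_\infty$.

\smallskip
(L2) Let $c$ be measurable and lie between two positive constants. For $F\in L^2(Q)$ and $Z(0)\in V$, the problem $c\,\partial_tZ-\Delta Z=F$, $\partial_nZ+\gamma Z=0$, has a unique solution in $W^{2,1}_2(Q)\subset C([0,T];V)$. This follows by testing with $\partial_tZ$ and using the method of continuity. The same test shows that $Z$ depends continuously on $F$, on $Z(0)$, and on $c$ for a.e.\ convergence. In particular the maximum principle holds. Cut-off functions give the local estimate
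\begin{equation}\label{local}
\|\partial_tZ\|_{L^2(P_r)}\le C\big(r^{-2}\|Z\|_{L^2(P_{2r})}+\|F\|_{L^2(P_{2r})}\big),\qquad r\le1,
\end{equation}
where $P_r=(\Omega\cap B(x,r))\times(t-r^2,t)$ and $x\in\overline\Omega$. If $c$ is uniformly continuous, then the $W^{2,1}_q$ theory holds for $1<q<\infty$ \cite{LSU,Lieb}.

\smallskip
(L3) Let $1\le a\le2$, and let $u\ge0$ be an energy solution to $\partial_tu+A_\gamma(au)=0$ on $\Omega\times(t-4r^2,t)$, with $r\le r_0(\Omega)$. Suppose that
$$r^{1-7(N+2)/40}\|\nabla a\|_{L^{40/7}(P_{2r})}\le\Lambda\qquad\hbox{for all centres }x\in\overline\Omega.$$
Then $u$ satisfies a local H\"older estimate and, with $C=C(\Lambda)$,
\begin{equation}\label{harnack}
u(x',t-r^2)\le Cu(x,t)\ \hbox{ if }|x-x'|\le r,\qquad u(x,t)\le Cr^{-N}\sup_{t-4r^2<s<t}\|u(s)\|_{L^1(\Omega)} .
\end{equation}
These are the estimates of Aronson and Serrin \cite{AS} for $\partial_tu=\dive(a\nabla u+u\nabla a)$, which apply because $40/7>N+2$. Near $\Gamma$, one turns the boundary integral into lower order terms by the divergence theorem, flattens the boundary and reflects evenly.

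\step{First a priori estimate.}
Let $a\in L^2(0,T;V)$ with $1\le a\le2$, and consider
\begin{equation}\label{U}
a^{-1}\partial_tU+A_\gamma U=u_0,\qquad U(0)=0,\qquad p:=\partial_tU,\quad u:=p/a .
\end{equation}
For $a=1+\chi$ this is \eqref{w3}. Applying (L2) to $U-(A_\gamma+I)^{-1}u_0$, we see that \eqref{U} has a unique solution in $H^1(0,T;H)\cap L^\infty(0,T;V)$. Moreover, $p\in L^2(Q)$ depends continuously on $a$ and on $u_0\in V'$.

Approximate $a$ by smooth functions, and $u_0$ by $S(1/n)u_0$. By Jensen's inequality, this does not increase $\int_\Omega(u_0-\log u_0)$. The approximate solutions are positive, their mass $\int_\Omega u$ does not increase, and testing with $-1/u$ gives
\begin{equation}\label{entropy}
-\frac d{dt}\int_\Omega\log u+\int_\Omega a|\nabla w|^2=\int_\Omega\nabla a\cdot\nabla w+\gamma\int_\Gamma a .
\end{equation}
Passing to the limit, we get $p>0$ a.e., $\|p(t)\|_{L^1(\Omega)}\le2M_0$, and a bound for $w$ in
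$$L^\infty(0,T;L^1(\Omega))\cap L^2(0,T;V)\subset L^{8/3}(Q)$$
in terms of $M_0$ and $\|\nabla a\|_{L^2(Q)}$. For a weak solution the last norm is controlled, because $v=1$ in \eqref{w2} yields
\begin{equation}\label{chi1}
\frac\mu2\frac d{dt}\|\chi-1\|_H^2+\|\nabla\chi\|_H^2\le\int_\Omega(c_h+p)\le C .
\end{equation}

\step{Second a priori estimate.}
Now $\|f\|_{L^{8/3}(Q)}\le C$. By the standard theory of variational inequalities \cite{Brezis}, $\chi$ is bounded in $W^{2,1}_2(Q)$ and \eqref{3} holds a.e. On the set where $\chi\in\{0,1\}$, the derivatives $\partial_t\chi$, $\nabla\chi$, $\Delta\chi$ vanish a.e., so that $\omega=f$ there. Elsewhere $\omega=0$. Therefore
\begin{equation}\label{omega}
\omega\,\partial_t\chi=\omega\,\Delta\chi=0,\qquad\omega\nabla\chi=0,\qquad|f-\omega|\le|f|\qquad\hbox{a.e. in }Q,
\end{equation}
which proves \eqref{stress}. We split
$$\chi=\chi^0+\tchi,\qquad\chi^0(t):=S(t/\mu)\chi_0 .$$
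Then $\mu\,\partial_t\tchi-\Delta\tchi=f-\omega$ and $\tchi(0)=0$. Maximal regularity bounds $\tchi$ in $W^{2,1}_{8/3}(Q)$, whence
\begin{equation}\label{grad}
\|\nabla\tchi\|_{L^{40/7}(Q)}\le C,\qquad|\nabla\chi^0|\le Ct^{-1/2},\qquad|\partial_t\chi^0|+|\nabla^2\chi^0|\le Ct^{-1}.
\end{equation}

We call a coefficient \emph{admissible} if it equals $1+\vartheta\chi_1+(1-\vartheta)\chi_2$, where $\vartheta\in[0,1]$ and $\chi_1,\chi_2$ come from weak solutions with the given data. We then write $a=1+\chi^0+\tchi$ again. By convexity, all bounds for $\tchi$ hold for admissible coefficients. \emph{All the estimates on $p$ in this section and the next concern the solution to \eqref{U} with any admissible coefficient.}

\step{Third a priori estimate.}
By \eqref{grad}, (L3) applies with $\Lambda=C$ whenever $r^2\le t/C$. (One applies it to the smooth approximations and passes to the limit.) Hence $p$ is continuous for $t>0$ and $p\le Ct^{-N/2}$. Join $x'$ to $x$ by a curve in $\overline\Omega$ of length at most $C|x-x'|$. Using the Harnack inequality about $C(1+|x-x'|^2/t)$ times along this curve, we obtain
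$$w(x,t)\ge w(x',t/2)-C\big(1+|x-x'|^2/t\big).$$
We average over $x'\in\Omega\cap B(x,t^{1/5})$ and use the bound for $w$ in $L^1(\Omega)$. Since $N\le3$, the result is
\begin{equation}\label{wbound}
\|w(t)\|_\infty\le Ct^{-3/5}.
\end{equation}
Thus $|f|\le Ct^{-3/5}$ for every weak solution. Duhamel's formula, and maximal regularity with a cut-off in time, give
\begin{equation}\label{tchi}
|\tchi|\le Ct^{2/5},\quad|\nabla\tchi|\le Ct^{-1/10},\quad
\big\||\partial_t\tchi|+|\nabla^2\tchi|\big\|_{L^q(\Omega\times(t/2,t))}\le C_q\,t^{1/q-3/5}
\end{equation}
for all $1<q<\infty$.

\step{Fourth a priori estimate.}
The Steklov average $Z(t):=\eta^{-1}\int_t^{t+\eta}p$ satisfies
$$a^{-1}\partial_tZ+A_\gamma Z=-p(t+\eta)\,\frac{a^{-1}(t+\eta)-a^{-1}(t)}\eta .$$
For $t\ge\varepsilon$, the right hand side is bounded in every $L^q$ and $a$ is H\"older continuous. By (L2) with a cut-off in time, $p$ is bounded in $W^{2,1}_q(Q_\varepsilon)$ for all $\varepsilon$ and $q$. It solves
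\begin{equation}\label{peq}
\partial_tp-a\Delta p=a^{-1}(\partial_ta)\,p,\qquad\partial_np+\gamma p=0 .
\end{equation}

We turn to the temperature. The function $k:=\theta-e$ is bounded by $c_h$, and $R$ is bounded in $L^1(Q)$ and in every $L^q(Q_\varepsilon)$. Testing \eqref{w1} with Neumann eigenfunctions, we find that
\begin{equation}\label{split}
\theta=k+e^*+\Delta Y,\qquad e^*(t):=S(t)e_0+\int_0^tS(t-s)R(s)\,ds,
\end{equation}
where $\partial_tY-\Delta Y=k$, $\partial_nY=0$, $Y(0)=0$. Here $Y$ is bounded in every $W^{2,1}_q(Q)$, and $e^*$ is bounded in $C([0,T];L^1(\Omega))$ and in $L^\infty(Q_\varepsilon)$. So $\theta$ is bounded in every $L^q(Q_\varepsilon)$.

By \eqref{w1} and the mean value theorem for $\psi$, the Steklov average $Z$ of $\theta$ solves the Neumann problem for $c_\eta\partial_tZ-\Delta Z=F_\eta$. Here $c_h^{-1}\le c_\eta\le c_h$, and $|F_\eta|$ is at most the Steklov average of $|R|+c_h|\partial_t\chi|$. Hence (L2) bounds $\theta$ in $W^{2,1}_2(Q_\varepsilon)$. Next, with $c:=1+\chi\theta h''(\theta)$,
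$$\partial_te=\dive\big(c^{-1}\nabla e-c^{-1}\partial_2\psi\,\nabla\chi\big)+R .$$
The De Giorgi--Nash theorem \cite{LSU} gives a H\"older bound for $e$, and so for $\theta$, in $Q_\varepsilon$. Thus $c$ is uniformly continuous there, and (L2) applied to
\begin{equation}\label{theq}
c\,\partial_t\theta-\Delta\theta=R-\partial_2\psi\,\partial_t\chi=\mu(\partial_t\chi)^2-\theta h'(\theta)\partial_t\chi
\end{equation}
bounds $\theta$ in $W^{2,1}_q(Q_\varepsilon)$. This proves Theorem~\ref{main}\,(ii) for every weak solution.

\step{Regular data.}
Under the assumptions of Theorem~\ref{main}\,(iii), $\chi\in W^{2,1}_{8/3}(Q)\subset C(\overline Q)$. Since $8/3>(N+2)/2$, the linear problem \eqref{peq} with datum $p_0$ has a solution in $W^{2,1}_{8/3}(Q)$. It coincides with $p$, by uniqueness for \eqref{U}. So $p$ is continuous and positive on $\overline Q$, $f$ is bounded, and $\chi,p\in W^{2,1}_q(Q)$ for all $q$. By \eqref{split}, $\theta\in L^q(Q)$. Finally, extend $(\theta,\chi,R)$ to $t<0$ by $(\theta_0,\chi_0,-\Delta\theta_0)$. The energy equation holds across $t=0$, and the above argument gives $\theta\in W^{2,1}_q(Q)$. This proves (iii).

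\section{Estimates for small times}\label{small}

Given $x_0\in\overline\Omega$ and a small $\tau>0$, the \emph{rescaled variables} are
\begin{equation}\label{rescale}
y=\frac{x-x_0}{\sqrt\tau}\in\Omega_\tau:=\frac{\Omega-x_0}{\sqrt\tau},\qquad s=\frac t\tau .
\end{equation}
Functions keep their names and values under this change of variables. The domains $\Omega_\tau$ are uniformly smooth, so the constants in linear estimates on them do not depend on $(x_0,\tau)$.

\begin{lemma}\label{alternative}
There is $T_0\in(0,\min\{1,T\}]$ such that $|\partial_t\chi^0|\le3/(4t)$ for $t\le T_0$. Moreover, every sequence $(x_n,\tau_n)$ with $\tau_n\to0$ has a subsequence along which one of the following holds in the rescaled variables.

{\rm(A)} For every weak solution and all $L>1$, $\nabla_y\chi\to0$ uniformly on $\{|y|\le L,\ 1/L\le s\le1\}$.

{\rm(B)} For every weak solution and all $L>1$, the measure of $\{|y|\le L,\ 0<s<1,\ |\theta|\le L\}$ tends to $0$.
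\end{lemma}

\begin{proof}
Along a subsequence, the rescaled domains converge to $\RR^N$ or to a half-space. By (L1), the rescaled $\chi^0$ converge with all derivatives, locally uniformly up to the boundary for $s>0$. The limit $\chi^\infty$, reflected evenly if necessary, solves $\mu\,\partial_s\chi^\infty=\Delta\chi^\infty$ on $\RR^N\times(0,\infty)$ and takes values in $[0,1]$. Hence $\chi^\infty(s)=G_{s/\mu}*b$, where $G_\sigma$ is the Gauss kernel and $0\le b\le1$. In particular, $\chi^\infty$ is real analytic in $(y,s)$.

We have $\sigma\partial_\sigma G_\sigma=(|y|^2/(4\sigma)-N/2)G_\sigma$, and $|y|^2/(4\sigma)$ has mean and variance $N/2$ under $G_\sigma\,dy$. Since $|b-\frac12|\le\frac12$, it follows that
$$s|\partial_s\chi^\infty|\le\tfrac12\sqrt{N/2}<\tfrac34 .$$
The first assertion follows by contradiction.

If $\partial_s\chi^\infty\equiv0$, then $\chi^\infty$ is constant by Liouville's theorem, and (A) follows from \eqref{tchi}. Otherwise $\partial_s\chi^\infty\ne0$ a.e., and we prove (B). Write $\tau=\tau_n$. If (B) fails, then along a further subsequence $|\theta|\le L$ on sets $E_n$ of measure at least $\eta>0$, all contained in a fixed compact subset of the open limit cylinder. Choose $s_0>0$ such that $s>2s_0$ on this subset. In the original variables, put $t_0:=s_0\tau$, $g:=\partial_t\chi^0$ and
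$$\Theta(t):=\tau S(t-t_0)e^*(t_0)+\tau\mu\int_{t_0}^tS(t-t')g^2(t')\,dt' .$$
In the rescaled variables,
\begin{equation}\label{Theta}
\partial_s\Theta-\Delta_y\Theta=\mu(\partial_s\chi^0)^2 ,
\end{equation}
and $|\Theta|\le C\tau^{1-N/2}+C\le C\tau^{-1/2}$ for $3s_0/2\le s\le1$. By interior estimates, each derivative of $\Theta$ is $O(\tau^{-1/2})$ near the compact subset.

By \eqref{split},
$$\theta-\Theta/\tau=k+\Delta Y+\int_{t_0}^tS(t-t')(R-\mu g^2)\,dt' .$$
By \eqref{grad} and \eqref{tchi}, the norm of $R-\mu g^2$ in $L^{10}(\Omega\times(t_0,\tau))$ is $O(\tau^{1/10-8/5})$. So the norm of $\theta-\Theta/\tau$ in this space is $O(\tau^{-1/2})$. Rescaling costs a factor at most $\tau^{-1/4}$, whence
$$\|\tau\theta-\Theta\|_{L^{10}(\Omega_\tau\times(s_0,1))}\le C\tau^{1/4}.$$
After removing from $E_n$ a set of measure $o(1)$, we therefore have $|\Theta|\le\tau^{1/8}$ on $E_n$.

Tile $\RR^{N+1}$ by cubes of side $r:=\tau^{1/32}$. For a fixed small $\eta'>0$, the cubes in which $E_n$ has density at least $\eta'$ have total measure at least $\eta/2$. On such a cube, let $P$ be the Taylor polynomial of $\Theta$ of degree $19$. Then $|\Theta-P|\le C\tau^{-1/2}r^{20}=C\tau^{1/8}$. The supremum on a cube of a polynomial of given degree is at most $C(\eta')$ times its supremum on any subset of density $\eta'$ \cite{BG}. Hence $|P|\le C\tau^{1/8}$ on the whole cube. The first and second derivatives of $P$, and those of $\Theta-P$, are thus bounded by $C\tau^{1/8}r^{-2}=C\tau^{1/16}$. By \eqref{Theta}, $\partial_s\chi^0\to0$ uniformly on sets of measure at least $\eta/2$. This contradicts $\partial_s\chi^\infty\ne0$ a.e.
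\end{proof}

From now on all times are at most $T_0$, which we decrease when necessary. For an admissible $a$, let $E(t,t_0)$, $0<t_0\le t$, be the evolution operator of
$$\partial_t\bar p=a\Delta\bar p,\qquad\partial_n\bar p+\gamma\bar p=0 .$$
It preserves positivity.

\begin{lemma}\label{bernstein}
Let $\bar w(t):=\log E(t,t_0)p(t_0)$. For $t_0<t\le8t_0$ we have
\begin{equation}\label{ham}
|\nabla\bar w|^2\le\frac{Ct_0^{-3/5}}{t-t_0},\qquad|w-\bar w|\le\frac34\log\frac t{t_0}+Ct_0^{1/20}.
\end{equation}
\end{lemma}

\begin{proof}
For the first bound we may suppose that $a$ is smooth. Indeed, we can mollify $\tchi$, keeping the first two bounds in \eqref{tchi} and $a\ge1/2$, and then pass to the limit. Fix $\zeta\in C^\infty(\overline\Omega)$ with $\partial_n\zeta=-\gamma$, and put $v:=\bar w-\zeta$. Then
$$\partial_t\bar w=a(\Delta\bar w+|\nabla\bar w|^2),\qquad\partial_nv=0 .$$
By \eqref{wbound} and the maximum principle, $|v|\le Ct_0^{-3/5}$. With $\cL:=\partial_t-a\Delta-2a\nabla\bar w\cdot\nabla$, we have
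$$\cL v=a(\Delta\zeta+|\nabla\zeta|^2-|\nabla v|^2)\le C-\tfrac12|\nabla v|^2,\qquad\cL\nabla\bar w=(\Delta\bar w+|\nabla\bar w|^2)\nabla a .$$
The Neumann condition gives $\partial_n|\nabla v|^2\le C_\Gamma|\nabla v|^2$ on $\Gamma$. Fix a smooth $\varphi\ge1$ with $\partial_n\varphi\le-C_\Gamma\varphi$, and put $m:=(1+\chi^0)\varphi$. Then $\partial_n(m|\nabla v|^2)\le0$, and
$$\cL(m|\nabla v|^2)=2m\nabla v\cdot\cL\nabla v-2am|\nabla^2v|^2+|\nabla v|^2\cL m-4a\nabla^2v\,\nabla m\cdot\nabla v .$$
The terms which are cubic in $\nabla v$ add up to $2m^2|\nabla v|^2\,\nabla v\cdot\nabla(a/m)$. Since $a/m=(1+\tchi/(1+\chi^0))/\varphi$, estimates \eqref{grad} and \eqref{tchi} give $|\nabla(a/m)|\le Ct_0^{-1/10}$. The terms which are linear in $\nabla^2v$ are absorbed by Young's inequality. Using \eqref{grad} again, we get
$$\cL(m|\nabla v|^2)\le Ct_0^{-1/10}|\nabla v|^3+Ct_0^{-1}(1+|\nabla v|^2).$$
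Let $\Xi:=\sup\,(t-t_0)m|\nabla v|^2$, which is finite, and let $B:=C_1(1+t_0^{2/5}\Xi^{1/2})$. If $C_1$ is large, then
$$\cL\big((t-t_0)m|\nabla v|^2+Bv\big)\le CB .$$
The maximum principle yields $\Xi\le Ct_0^{-3/5}(1+t_0^{2/5}\Xi^{1/2})$. Hence $\Xi\le C(t_0^{-3/5}+t_0^{-2/5})$, which is the first bound.

For the second bound, let $\Psi$ solve
$$\partial_t\Psi-a\Delta\Psi=a^{-1}\partial_t\tchi,\qquad\partial_n\Psi=0,\qquad\Psi(t_0)=0 .$$
Rescale with $\tau=t_0$. By \eqref{tchi}, the norm of $\tchi$ in $W^{2,1}_{30}(\Omega_\tau\times(1,8))$ is at most $Ct_0^{2/5-N/60}\le Ct_0^{7/20}$. In particular, the rescaled $a$ is uniformly H\"older continuous, and the same bound holds for $\Psi$. In the original variables this gives $|\Psi|\le Ct_0^{7/20}$ and $|\nabla\Psi|\le Ct_0^{-3/20}$. By \eqref{peq}, the function $d:=w-\bar w-\Psi$ satisfies
$$\partial_td-a\Delta d-a\nabla(w+\bar w+\Psi)\cdot\nabla d=a\nabla(2\bar w+\Psi)\cdot\nabla\Psi+a^{-1}\partial_t\chi^0,$$
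with $\partial_nd=0$ and $d(t_0)=0$. The right hand side is bounded in absolute value by
$$Ct_0^{-9/20}(t-t_0)^{-1/2}+Ct_0^{-3/10}+\frac3{4t}.$$
We integrate this bound in time and conclude by the maximum principle.
\end{proof}

We draw three consequences. First, iterating \eqref{ham} over the times $8^js$, we get
\begin{equation}\label{growth}
E(t,s)p(s)\le C(t/s)^{3/4}p(t)\qquad\hbox{for }0<s\le t\le T_0 .
\end{equation}
Second, let $\ell:=\tau^{4/5}$. Then
\begin{equation}\label{doubling}
\sup_{P_{2\ell}}p\le C\inf_{P_{2\ell}}p\qquad\hbox{for every cylinder }P_{2\ell}\subset\Omega\times(\tau/4,\tau).
\end{equation}
To see this, take $t_0=\tau/8$ in Lemma~\ref{bernstein}, so that $|\nabla\bar w|\le C/\ell$ for $t\ge\tau/4$. If $\rho\in C_c^\infty(\Omega)$ is a bump function of unit mass at scale $\ell$, then
$$\Big|\frac d{dt}\int_\Omega\rho\,\bar w\Big|=\Big|\int_\Omega\big(\rho a|\nabla\bar w|^2-\nabla(\rho a)\cdot\nabla\bar w\big)\Big|\le C\ell^{-2}.$$
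So $\bar w$ has bounded oscillation on $P_{2\ell}$, and by \eqref{ham} so has $w$.

For the third consequence we introduce the local averages
$$[F]_\tau:=\sup_{x_0\in\overline\Omega}\Big(\tau^{-1-N/2}\int_{\tau/2}^\tau\int_{\Omega\cap B(x_0,\sqrt\tau)}F^2\Big)^{1/2}.$$
By \eqref{grad} and \eqref{tchi}, $[\partial_ta]_\tau\le C/\tau$. Apply \eqref{local} to \eqref{peq} with $r=\ell$, divide by $p$ using \eqref{doubling}, and sum over a covering with bounded overlap. This gives
\begin{equation}\label{wt}
[\partial_tw]_\tau\le C\tau^{-8/5}.
\end{equation}

\section{Uniqueness and continuous dependence}\label{unique}

Let $(\theta_i,\chi_i,p_i)$, $i=1,2$, be two weak solutions with the same data. We write $\delta\theta:=\theta_1-\theta_2$, and similarly for the other quantities.

\step{Differences of the phases and of the pressures.}
Since $\delta\omega\,\delta\chi\ge0$, Kato's inequality gives
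\begin{equation}\label{kato}
|\delta\chi(t)|\le\frac1\mu\int_0^tS\big((t-t')/\mu\big)|\delta f(t')|\,dt' .
\end{equation}

\begin{lemma}\label{pressure}
Let $0\le\alpha\le3/5$ and $\tau\le T_0$. Suppose that $[\delta f]_t\le Kt^{-\alpha}$ for all $t\le\tau$. Then, for all $x_0\in\overline\Omega$,
\begin{align}
\|\delta\chi\|_{L^4(\tau/2,\tau;L^\infty(\Omega\cap B(x_0,\sqrt\tau)))}&\le CK\tau^{5/4-\alpha},\label{dchi1}\\
\|\delta\chi\|_{L^4(\tau/2,\tau;L^\infty(\Omega))}&\le CK\tau^{7/8-\alpha},\label{dchi2}\\
[\delta w]_\tau&\le CK\tau^{1/40-\alpha}.\label{dw}
\end{align}
\end{lemma}

\begin{proof}
Let $t\in(\tau/2,\tau)$ and $|x-x_0|\le\sqrt\tau$. By the Gaussian bound, the times $t'<\tau/4$ contribute at most $CK\sum_j(2^{-j}\tau)^{1-\alpha}\le CK\tau^{1-\alpha}$ to \eqref{kato}. With $\rho:=e^{-|\cdot-x_0|/\sqrt\tau}$, the remaining times contribute at most
$$C\tau^{(3-N)/4}\int_{\tau/4}^t(t-t')^{-3/4}\|\rho\,\delta f(t')\|_H\,dt' .$$
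The norm of $\rho\,\delta f$ in $L^2(\Omega\times(\tau/4,\tau))$ is at most $CK\tau^{(N+2)/4-\alpha}$. So the Hardy--Littlewood--Sobolev inequality from $L^2$ to $L^4$ in time gives \eqref{dchi1}. Covering $\Omega$ by $C\tau^{-3/2}$ balls and adding the fourth powers, we obtain \eqref{dchi2}.

To prove \eqref{dw}, consider \eqref{U} with the admissible coefficient $a=1+\chi_2+\vartheta\,\delta\chi$. By (L2), its solution $p=p_\vartheta$ is a $C^1$ function of $\vartheta\in[0,1]$ with values in $L^2(Q)$. The derivative is $\partial_tZ$, where
\begin{equation}\label{Z}
\partial_tZ-a\Delta Z=a^{-1}\delta\chi\,p,\qquad\partial_nZ+\gamma Z=0,\qquad Z(0)=0 .
\end{equation}
In view of \eqref{wbound}, $\delta w=\int_0^1p^{-1}\partial_tZ\,d\vartheta$ for positive times. Duhamel's formula and \eqref{growth} give, for $t\le\tau$,
$$|Z(t)|\le Cp(t)\int_0^t(t/t')^{3/4}\|\delta\chi(t')\|_\infty\,dt'\le CK\tau^{13/8-\alpha}p(t).$$
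To justify the first inequality, one sets the source in \eqref{Z} equal to zero for $t<\varepsilon$ and lets $\varepsilon\to0$, using (L2). The second follows from \eqref{dchi2} on dyadic intervals, since $13/8-\alpha>3/4$.

Now apply \eqref{local} to \eqref{Z} with $r=\ell=\tau^{4/5}$. Dividing by $p$ and summing as in the proof of \eqref{wt}, we get
$$[p^{-1}\partial_tZ]_\tau\le CK\big(\tau^{-8/5}\tau^{13/8-\alpha}+\tau^{5/8-\alpha}\big)\le CK\tau^{1/40-\alpha}.$$
Integration over $\vartheta$ yields \eqref{dw}.
\end{proof}

By \eqref{wbound}, the hypothesis of the lemma holds with $\alpha=3/5$. As $h$ is bounded, $[\delta f]_t\le C+[\delta w]_t$. So each application of the lemma lowers $\alpha$ by $1/40$, and after $24$ applications we reach $\alpha=0$. Thus
\begin{equation}\label{N}
\cN(\tau):=\sup_{t\le\tau}\,[\delta f]_t<\infty,\qquad[\delta w]_\tau\le C\tau^{1/40}\cN(\tau).
\end{equation}

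\step{Local bounds.}
Fix $x_0\in\overline\Omega$, $\tau\le T_0$ and $K>0$ with $K\ge\cN(\tau)$. Until the end of the proof of uniqueness, all derivatives and norms refer to the rescaled variables \eqref{rescale}. Put
$$X:=\frac{\delta\chi}{\tau K},\qquad F:=\frac{\delta f}K,\qquad\hbox{so that}\qquad\mu\,\partial_sX-\Delta X+\frac{\delta\omega}K=F .$$
For $z\in\mathbb Z^N$ and $j\ge0$, let $s_j:=2^{-j}$, $\tau_j:=\tau s_j$ and
$$\cC_{z,j}:=(\Omega_\tau\cap B(z,1))\times(s_j/2,s_j).$$
These cells cover $\Omega_\tau\times(0,1)$ up to a null set. We use \eqref{grad}, \eqref{wbound}, \eqref{tchi}, \eqref{wt} and Lemma~\ref{pressure} with $\alpha=0$ at time $\tau_j$, covering $B(z,1)$ by balls of radius $\sqrt{s_j}$. On $\cC=\cC_{z,j}$ they give
\begin{equation}\label{cells}
\begin{gathered}
\|\nabla\chi_i\|_{L^\infty(\cC)}\le Cs_j^{-1/2},\qquad\|\partial_s\chi_i\|_{L^4(\cC)}\le Cs_j^{-3/4},\\
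\|\,|f_i|+|w_i|\,\|_{L^\infty(\cC)}\le C\tau_j^{-3/5},\qquad\|\partial_sw_i\|_{L^2(\cC)}\le Cs_j^{-1/2}\tau_j^{-3/5},\\
\|F\|_{L^2(\cC)}\le Cs_j^{1/2},\qquad\|\delta w\|_{L^2(\cC)}\le CKs_j^{1/2}\tau_j^{1/40},\\
\|X\|_{L^4(\cC)}\le Cs_j^{5/4},\qquad\|\delta\chi\|_{L^2(s_j/2,s_j;L^\infty(\Omega_\tau))}\le CKs_j^{1/2}\tau_j^{5/8}.
\end{gathered}
\end{equation}
Test the equation for $X$ with $X$ times the square of a cut-off function. With $\cC^*:=(\Omega_\tau\cap B(z,2))\times(s_j/4,s_j)$, we obtain
\begin{equation}\label{cacc}
\|\nabla X\|_{L^2(\cC)}^2\le C\iint_{\cC^*}\big(s_j^{-1}X^2+|F||X|\big)\le Cs_j^2 .
\end{equation}
Consequently,
\begin{equation}\label{eps}
\epsilon_{z,j}:=\big\||\nabla\chi_1|+|\nabla\chi_2|\big\|_{L^\infty(\cC)}\big(\|\nabla X\|_{L^2(\cC)}+\|F\|_{L^{10/7}(\cC)}\big)\le Cs_j^{1/5}.
\end{equation}

\step{Difference of the temperatures.}
We claim that
\begin{equation}\label{dtheta}
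\|\delta\theta\|_{L^2(\cC_{0,0})}\le CK\Big(\tau^{1/40}+\sum_{z,j}e^{-|z|}\epsilon_{z,j}\Big).
\end{equation}
Write $\delta e=c\,\delta\theta+r$, where $c_h^{-1}\le c\le c_h$ and $|r|\le c_h|\delta\chi|$. Let $G$ be a bounded function supported in $\cC_{0,0}$, with $\|G\|_{L^2}\le1$. Let $\phi\in W^{2,1}_2$ solve
$$-c\,\partial_s\phi-\Delta\phi=G\quad\hbox{in }\Omega_\tau\times(0,1),\qquad\partial_n\phi=0,\qquad\phi(1)=0 .$$
By (L2), $\phi$ is bounded. Testing with $-e^{2|y|}\partial_s\phi$ and using Gronwall's lemma, we bound $e^{|y|}\partial_s\phi$ in $L^2$ and $e^{|y|}\nabla\phi$ in $L^\infty_sL^2_y$. Local elliptic estimates and embeddings then give, on $(\Omega_\tau\cap B(z,1))\times(0,1)$,
\begin{equation}\label{phi}
\|\phi\|_{W^{2,1}_2}+\|\phi\|_{L^\infty_sL^4_y}+\|\nabla\phi\|_{L^\infty_sL^2_y}+\|\nabla\phi\|_{L^{10/3}}\le Ce^{-|z|}.
\end{equation}

By \eqref{omega}, each of the two solutions satisfies
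$$\partial_se-\Delta\theta=\partial_s\chi\,(\tau^{-1}\Delta\chi-w),\qquad\mu\,\partial_s\chi\,\nabla\chi=(\Delta\chi+\tau f)\nabla\chi .$$
We test the first equation with $\phi$ on $\Omega_\tau\times(\sigma,1)$, where $0<\sigma<1/2$. The Neumann conditions for $\chi$ and $\phi$ give
\begin{gather*}
\iint\phi\,\partial_s\chi\,\Delta\chi=\frac12\int(\phi|\nabla\chi|^2)(\sigma)+\frac12\iint\partial_s\phi\,|\nabla\chi|^2-\iint\partial_s\chi\,\nabla\chi\cdot\nabla\phi,\\
\iint\Delta\chi\,\nabla\chi\cdot\nabla\phi=\iint\Big(\frac12|\nabla\chi|^2\Delta\phi-\nabla^2\phi\,\nabla\chi\cdot\nabla\chi\Big).
\end{gather*}
Both identities extend from smooth functions by density, thanks to Theorem~\ref{main}\,(ii). Introduce the symmetric matrix
$$\mathcal B:=\tfrac12\partial_s\phi\,I+\mu^{-1}\big(\nabla^2\phi-\tfrac12\Delta\phi\,I\big).$$
We subtract the relations for the two solutions, and integrate the term $w_2\,\partial_s\delta\chi\,\phi$ by parts in time. The result is
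\begin{align}
\iint G\,\delta\theta={}&\int\Big(\phi\Big(\delta e+\frac{\delta(|\nabla\chi|^2)}{2\tau}+w_2\,\delta\chi\Big)\Big)(\sigma)\notag\\
&+K\iint\Big(\mathcal B\nabla X\cdot\nabla(\chi_1+\chi_2)-\mu^{-1}F\,\nabla\chi_1\cdot\nabla\phi\Big)\label{dual}\\
&+\iint\Big((r+w_2\,\delta\chi)\partial_s\phi+\delta\chi\,\partial_sw_2\,\phi-\delta w\,\partial_s\chi_1\,\phi-\frac{\tau K}\mu f_2\nabla X\cdot\nabla\phi\Big).\notag
\end{align}

The first line tends to $0$ as $\sigma\to0$. Indeed, $\delta e=\delta e^*+\Delta\delta Y$ by \eqref{split}, where $\delta e^*(\sigma)\to0$ in $L^1$ and $\delta Y(\sigma)\to0$ in $H^1$, while $\phi(\sigma)$ is bounded in $L^\infty\cap H^1$. Furthermore, $\delta\chi(\sigma)\to0$ in $H^1$ and, by \eqref{tchi}, in $L^\infty$, while $w_2(\sigma)$ is bounded in $L^1$.

By \eqref{phi}, the cell $\cC_{z,j}$ contributes at most $CKe^{-|z|}\epsilon_{z,j}$ to the second line. By \eqref{cells} and \eqref{cacc}, its contributions to the four terms of the third line are at most $CKe^{-|z|}$ times
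$$s_j^{1/2}\tau_j^{5/8-3/5},\qquad\tau_j^{5/8-3/5},\qquad\tau_j^{1/40},\qquad s_j^{1/2}\tau_j^{2/5},$$
respectively. Each of these is at most $\tau_j^{1/40}$. Summing over the cells and taking the supremum over $G$, we arrive at \eqref{dtheta}. In particular, by \eqref{eps},
\begin{equation}\label{crude}
[\delta\theta]_\tau\le C\cN(\tau)\qquad\hbox{for all }\tau\le T_0 .
\end{equation}

\step{Conclusion of the proof of uniqueness.}
Suppose that $\cN(\tau)>0$ for all $\tau>0$. We show that
\begin{equation}\label{little}
[\delta\theta]_\tau/\cN(\tau)\to0\qquad\hbox{as }\tau\to0 .
\end{equation}
Take a sequence of centres and of scales $\tau\to0$ along which (A) or (B) of Lemma~\ref{alternative} holds, and choose $K=\cN(\tau)$. By \eqref{dtheta}, \eqref{eps} and dominated convergence, it is enough to check that $\epsilon_{z,j}\to0$ for each fixed $(z,j)$.

In case (A), the first factor of $\epsilon_{z,j}$ tends to $0$ and the second is bounded.

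In case (B), we note that
$$|h(\theta_1)-h(\theta_2)|\le\frac{c_h}L|\delta\theta|\qquad\hbox{where }|\theta_1|,|\theta_2|\ge L .$$
This follows from $|rh'(r)|\le c_h$ if $\theta_1$ and $\theta_2$ have the same sign, and from $|h|\le c_h$ otherwise. On each cell, $\delta\theta/K$ is bounded in $L^2$ by \eqref{crude}, $F$ is bounded in $L^2$, and $\delta w/K\to0$ in $L^2$. The set where $\min_i|\theta_i|<L$ has measure tending to $0$, and $L$ is arbitrary. Therefore $F\to0$ in $L^1$ on each cell, and hence in $L^{10/7}$. By \eqref{kato} and the Gaussian bound,
$$\|X\|_{L^1(\cC_{z,j})}\le C\sum_{z',j'}e^{-|z-z'|}\|F\|_{L^1(\cC_{z',j'})}.$$
This tends to $0$ by dominated convergence. Since $X$ is bounded in $L^4$, it tends to $0$ in $L^2$ on each cell. The first inequality in \eqref{cacc} then shows that $\nabla X\to0$ in $L^2(\cC_{z,j})$. So the second factor of $\epsilon_{z,j}$ tends to $0$, and \eqref{little} is proved.

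By \eqref{N} and \eqref{little}, for small $\tau$ and all $t\le\tau$,
$$[\delta f]_t\le c_h[\delta\theta]_t+[\delta w]_t\le\tfrac12\cN(t)\le\tfrac12\cN(\tau),$$
which is absurd. Hence $\cN(\tau)=0$ for some $\tau>0$. By \eqref{kato}, \eqref{N} and \eqref{crude}, the two solutions agree on $(0,\tau)$.

Let $t_*$ be the largest time up to which they agree. If $t_*<T$, then by Theorem~\ref{main}\,(ii) their common values at $t_*$ satisfy \eqref{hyp2}, and their translates are weak solutions with these data. The argument just given contradicts the choice of $t_*$. This proves Theorem~\ref{main}\,(i).

\step{Continuous dependence.}
We return to the original variables. Let $(\theta_n,\chi_n,p_n)$ be the solutions in Theorem~\ref{main}\,(iv). By (ii), a subsequence converges in $C([\varepsilon,T];C^1(\overline\Omega))^3$, for every $\varepsilon>0$, to some triple $(\theta,\chi,p)$. The bounds of Section~\ref{apriori} show that $\theta_n\to\theta$ in $L^1(Q)$, that $f_n\to f$ in $L^2(Q)$, and that $\chi_n\to\chi$ weakly in $W^{2,1}_2(Q)$. Also $p_n\to p$ in $L^2(Q)$, by the continuity property of \eqref{U}. Thus \eqref{w2} and \eqref{w3} pass to the limit. The identity
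$$\mu\|\partial_t\chi_n\|_{L^2(Q)}^2=\frac12\|\nabla\chi_{0n}\|_H^2-\frac12\|\nabla\chi_n(T)\|_H^2+\iint_Qf_n\,\partial_t\chi_n$$
and its analogue for $\chi$ show, as in \cite[Section~5]{bcl}, that $\partial_t\chi_n\to\partial_t\chi$ strongly in $L^2(Q)$. So \eqref{w1} passes to the limit as well. By uniqueness, the whole sequence converges. The proof of Theorem~\ref{main} is complete.\QED

\section{Complementary results}\label{complement}

In this section the constants do not depend on time. The computations are made for $t\ge1$, where they are justified by Theorem~\ref{main}\,(ii).

\step{Proof of Theorem~\ref{decay}.}
By \cite[Theorem~2.5]{bcl}, $\|u(t)\|_{V'}$ decays exponentially when $\gamma>0$. So $\int_\Omega u(t)\le Ce^{-\kappa t}$ for some $\kappa>0$. By \eqref{entropy} and \eqref{chi1},
$$\|w(t)\|_{L^1(\Omega)}+\int_1^t\|\nabla w\|_H^2\le Ct .$$
For $t\ge3$, the norm of $f$ in $L^{8/3}(\Omega\times(t-2,t))$ is therefore at most $Ct$. By \eqref{omega} and maximal regularity, the same is true of the norm of $\nabla\chi$ in $L^{40/7}(\Omega\times(t-1,t))$. For large $t$ we can thus use (L3) with $r=t^{-8}$ and $\Lambda=C$. This gives
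$$\|p(t)\|_\infty\le Ct^{24}e^{-\kappa t}.$$
In particular, $f\ge\mu$ after some time $t_1$. The comparison principle for \eqref{w2} yields $\chi\ge\min\{1,t-t_1\}$, so that $\chi\equiv1$ for $t\ge t_1+1$.

From then on $\partial_te=\dive(c^{-1}\nabla e)$, with no flux through $\Gamma$ and $c_h^{-1}\le c\le c_h$. By Poincar\'e's inequality, $e$ converges exponentially in $H$ to its constant mean value. The local maximum estimate makes this convergence uniform, and the assertion on $\theta$ follows.\QED

\step{Proof of Theorem~\ref{equil}.}
By \cite[Theorem~2.4]{bcl}, our assumptions imply $\theta>0$ a.e. The right hand side of \eqref{theq} is at least $-c_h^2\theta/(4\mu)$. By the strong maximum principle and Hopf's lemma, $\theta>0$ on $\overline\Omega\times(0,\infty)$. Set
\begin{gather*}
\mathcal S:=\int_\Omega\big(\log\theta+\chi h'(\theta)\big),\qquad\mathcal F:=\frac\mu2\|\nabla\chi\|_H^2-\int_\Omega\log u,\qquad\mathcal D:=\|\Delta\chi\|_H^2+\|\nabla w\|_H^2,\\
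\mathcal E:=\int_\Omega\Big(e+\frac12|\nabla\chi|^2+\int_0^\chi\log(1+r)\,dr+(\chi-1)\log u\Big).
\end{gather*}
The mass of $u$ is conserved, so $\mathcal F\ge-C$ and $\mathcal E\ge\int_\Omega\theta-C$. Dividing \eqref{theq} by $\theta$, we obtain
$$\mathcal S'=\|\nabla\log\theta\|_H^2+\mu\int_\Omega\frac{(\partial_t\chi)^2}\theta .$$
Next, test \eqref{3} with $-\Delta\chi$ and add \eqref{entropy}. The terms $\int_\Omega\nabla\chi\cdot\nabla w$ cancel. Since $|\nabla h(\theta)|\le c_h|\nabla\log\theta|$ and $\|\nabla\chi\|_H\le C\|\Delta\chi\|_H$, we get
$$\mathcal F'+\tfrac12\mathcal D\le C\mathcal S' .$$
Finally, $R=\partial_t\chi(\Delta\chi-w)$ gives
$$\mathcal E'=\int_\Omega\big((\chi^2-1)|\nabla w|^2-2\chi\nabla\chi\cdot\nabla w\big)\le C\mathcal D .$$
These relations and Jensen's inequality imply
$$\int_\Omega\theta(t)\le C+C\int_1^t\mathcal D\le C+C\mathcal S(t)\le C+C\log\int_\Omega\theta(t).$$
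Hence $\int_\Omega\theta$, $\mathcal S$ and $\mathcal F$ are bounded, and $\mathcal D$ and $\mathcal S'$ are integrable on $(1,\infty)$. In particular, $\mathcal S(t)$ has a limit, which we denote by $|\Omega|\mathcal S_\infty$.

The quantity $M_0$, evaluated at time $t$, is now bounded. By Theorem~\ref{main}\,(ii), the translates of $(\theta,\chi,p)$ are bounded in $W^{2,1}_q(\Omega\times(0,1))$, and $w$ is bounded. Consider a limit of translates by times $t_n\to\infty$. By the integrability of $\mathcal D$ and $\mathcal S'$, its space gradients vanish and its phase is constant in time. The equations then show that it is a constant $(\theta_\infty,\chi_\infty,p_\infty)$. We have $\theta_\infty>0$, because $\mathcal S$ is bounded. If $\bar u$ is the mean value of $u_0$, then $p_\infty=(1+\chi_\infty)\bar u$ and
\begin{equation}\label{limit}
\log\theta_\infty+\chi_\infty h'(\theta_\infty)=\mathcal S_\infty,\qquad h(\theta_\infty)-\log\big((1+\chi_\infty)\bar u\big)\in\partial I_{[0,1]}(\chi_\infty).
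\end{equation}
By \eqref{h2}, the first relation defines $\theta_\infty$ as a $C^1$ function of $\chi_\infty\in[0,1]$, and
$$\frac{d\,h(\theta_\infty)}{d\chi_\infty}=-\frac{\theta_\infty h'(\theta_\infty)^2}{1+\chi_\infty\theta_\infty h''(\theta_\infty)}\le0 .$$
The left hand side of the inclusion in \eqref{limit} is thus strictly decreasing in $\chi_\infty$, so that \eqref{limit} has only one solution. All limits of translates coincide, and the theorem follows by compactness.\QED

\end{document}
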